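\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}{\measuredangle}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\jac}{\operatorname{jac}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}

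\title{\bf Angular values of random linear dynamical systems:\\ Spectral theorem and perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angular values and the angular spectrum record how fast a linear dynamical system turns subspaces on average. We determine the angular spectrum of every log-integrable ergodic linear cocycle. Almost surely it is a nonrandom union of compact intervals, one for each way of distributing the dimension of a subspace over the Oseledets spaces. In particular, a gap in the angular spectrum forces a gap between Lyapunov exponents. The proof rests on a zero-one law for occupation times of centered Birkhoff sums. The second half of the paper treats uniformly small perturbations. We find a min-max formula for the lower envelope of the angular value, and with it a necessary and sufficient condition for continuity. The angular spectrum is not upper semicontinuous in general, although it is so within the class of i.i.d.\ products. A generic continuous cocycle has exactly one invariant measure of each type, so that almost surely the angular averages converge for all subspaces at once. This strengthens the Bochi--Viana dichotomy for $\GL(\R^d)$-cocycles.
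\end{abstract}

\section{Introduction}\label{sec:intro}
This paper is about the average rotation of subspaces under a random linear difference equation
\begin{equation}\label{system}
 u_{n+1}=A(T^n\omega)u_n,\qquad u_0\in\R^d .
\end{equation}
Here $T$ is an invertible ergodic measure-preserving transformation of a standard probability space $(\Omega,\PP)$, and $A:\Omega\to\GL(\R^d)$ is measurable. Write $A^{(n)}_\omega=A(T^{n-1}\omega)\cdots A(\omega)$. Let $\cG(s,d)$ be the Grassmannian of $s$-dimensional subspaces, with the largest principal angle $\ang$ as its metric. Beyn, Froyland and H\"uls \cite{BFH} introduced the sums
\[
 a_n(\omega,V)=\sum_{j=0}^{n-1}\ang\big(A^{(j)}_\omega V,A^{(j+1)}_\omega V\big),\qquad V\in\cG(s,d),
\]
and showed that the inner and the two outer angular values
\begin{equation}\label{values}
 \lim_{n\to\infty}\max_V\frac{a_n(\omega,V)}n\ \ge\ \sup_V\limsup_{n\to\infty}\frac{a_n(\omega,V)}n\ \ge\ \sup_V\liminf_{n\to\infty}\frac{a_n(\omega,V)}n
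\end{equation}
are almost surely constant. Beyn and H\"uls \cite{BH24,BH26} went on to study all accumulation points of the averages. These form the \emph{angular range} of $V$ and the \emph{angular spectrum},
\[
 \cR(\omega,V)=\Big[\liminf_{n\to\infty}\frac{a_n(\omega,V)}n,\ \limsup_{n\to\infty}\frac{a_n(\omega,V)}n\Big],\qquad
 \Sigma_s(\omega)=\bigcup_{V\in\cG(s,d)}\cR(\omega,V).
\]
(They take the closure of the union. We will see that it is already closed.)

For Lyapunov exponents, the theorem of Oseledets describes the spectrum and the existence of limits, and the theorem of Bochi and Viana describes the points of continuity. The outlook of \cite{BFH} asks for a regularity theory and a perturbation theory of angular values along these lines. Whether the angular spectrum is upper semicontinuous under small bounded perturbations was left open in \cite{BH24}. Our goal is to provide both theories for \eqref{system}, in all dimensions and without any mixing or irreducibility assumption.

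A random version of an example from \cite[Section 3.1]{BFH} shows what to expect. Let $T$ be the Bernoulli shift on $\{-1,1\}^{\Z}$ with $\PP(\omega_0=1)=\varrho\in(0,1)$, and let
\begin{equation}\label{example}
 A(\omega)=\begin{pmatrix}2^{\omega_0}Q_\varphi&0\\0&1\end{pmatrix},\qquad
 Q_\varphi=\begin{pmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{pmatrix},\qquad 0<\varphi\le\frac\pi2 .
\end{equation}
Horizontal lines turn by $\varphi$ in every step, and the vertical axis is fixed. For $\varrho\ne\frac12$ there are two Lyapunov exponents and $\Sigma_1=\{0,\varphi\}$. For $\varrho=\frac12$ every other line spends ever longer periods near the plane and near the axis, and its angular range is all of $[0,\varphi]$. Thus limits need not exist, and the gap in $\Sigma_1$ closes exactly when the exponents merge.

Our first main result, Theorem \ref{thm:spectral}, shows that this is the general mechanism. Let $A^{\pm1}$ be log-integrable, with Oseledets spaces of dimensions $d_1,\dots,d_k$. Then almost surely
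\begin{equation}\label{introspec}
 \Sigma_s(\omega)=\bigcup_{t}I_t,\qquad t=(t_1,\dots,t_k),\quad 0\le t_i\le d_i,\quad \sum_i t_i=s ,
\end{equation}
with nonrandom compact intervals $I_t$ that are given by a variational formula. The position of $V$ relative to the Oseledets filtration selects an interval that contains $\cR(\omega,V)$. The difficult inclusion in \eqref{introspec} is ``$\supseteq$''. The means of the ergodic measures can form a disconnected set, as in \eqref{example}, and the values in between have to be produced by true orbits of the unperturbed system.

Our second main result, Theorem \ref{thm:perturb}, concerns uniformly small perturbations. It gives the exact lower limit of the angular value as a min-max over invariant measures on a flag bundle. It also shows that, for a generic cocycle, all intervals in \eqref{introspec} are points. In example \eqref{example} with $\varrho\neq\frac12$, arbitrarily small perturbations move the whole spectrum $\{0,\varphi\}$ close to the single point $\frac23\varphi$.

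We now describe the relation to earlier work. Explicit angular spectra were known for some autonomous and special nonautonomous systems, and the spectrum is invariant under summable perturbations of systems with a complete exponential dichotomy \cite{BH24}. The reduction to trace spaces in \cite{BH22,BH24} uses the dichotomy spectrum. Its Oseledets analogue is the easy first step in our proof of \eqref{introspec}. The form of \eqref{introspec} recalls the spectral theorem of Sacker and Sell \cite{SS}. The ergodic measures of projective cocycles were described by Thieullen \cite{Th} for $d=2$ and by Arnold, Cong and Oseledets \cite{ACO} in general. Those results do not describe the orbits that are not generic for a measure, and we do not use them. Our tool for such orbits is a density version of the recurrence theorems of Kesten \cite{Ke} and Atkinson \cite{At}. Conze and Le Borgne \cite{CL} obtained occupation results of this kind under an invariance principle, whereas we need only integrability.

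Bochi and Viana \cite{BV} proved that the Oseledets splitting of a generic continuous cocycle is dominated or trivial. Theorem \ref{thm:perturb}(iv) contains this statement for $\GL(\R^d)$ and determines in addition the dynamics inside the Oseledets spaces. We borrow from \cite{BV} the exchange of directions (Lemma \ref{lem:exchange}) and the use of towers. For bounded measurable cocycles, part (iv) also follows from Cong's theorem \cite{Co} that dominated splittings into lines exist on an open dense set. That density fails for continuous cocycles.

Section \ref{sec:measures} collects standard facts on invariant measures. The spectral theorem is proved in Section \ref{sec:spectrum} and the perturbation theorem in Section \ref{sec:perturb}. Two technical lemmas are proved in the Supplementary materials.

\section{Invariant measures on compact bundles}\label{sec:measures}
Let $X$ be a compact metric space and let $\tau(\omega,x)=(T\omega,\tau_\omega x)$, where the homeomorphisms $\tau_\omega$ depend measurably on $\omega$. An \emph{observable} is a bounded function $f(\omega,x)$ that is measurable in $\omega$ and continuous in $x$. Put $S_nf=\sum_{j<n}f\circ\tau^j$. Let $\cP(X)$ be the set of probability measures on $\Omega\times X$ with marginal $\PP$, with the topology of convergence of the integrals of observables. It is convex, compact and metrizable; see \cite[Ch.~1]{Ar} and \cite{Cr} for this and the following facts. All choices that depend on $\omega$ will be made measurably, by the usual selection theorem.

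A \emph{bundle} is a measurable family of nonempty compact sets $K(\omega)\subseteq X$ with $\tau_\omega K(\omega)=K(T\omega)$. Let $\cM(K)$ be the set of $\tau$-invariant measures in $\cP(X)$ that are carried by $K$. It is nonempty, compact and convex, and its extreme points are its ergodic elements. The disintegration of $\mu\in\cM(K)$ satisfies $(\tau_\omega)_*\mu_\omega=\mu_{T\omega}$. For a section $x(\omega)\in K(\omega)$ we write $\delta_x$ for the measure on its graph. We often use the \emph{averaging principle}: if $\eta_n\in\cP(X)$ are carried by $K$, then every limit point of $\frac1n\sum_{j<n}\tau^j_*\eta_n$ lies in $\cM(K)$.

The next lemma is a case of the random semiuniform ergodic theorem \cite{Ca,JK}.

\begin{lemma}\label{lem:max}
For every observable $f$ and almost every $\omega$,
\[
 \lim_{n\to\infty}\frac1n\max_{x\in K(\omega)}S_nf(\omega,x)=\max_{\mu\in\cM(K)}\int f\,d\mu .
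\]
The maximum on the right is attained by an ergodic measure.
\end{lemma}
\begin{proof}
By Kingman's theorem the left side is a constant $\gamma$, and the convergence holds in $L^1$. Integrating $S_nf$ gives $\int f\,d\mu\le\gamma$ for $\mu\in\cM(K)$. The averaging principle, applied to the graphs of maximizers of $S_nf$, gives a measure with mean $\gamma$. The maximizing measures form a compact face, which contains an extreme point.
\end{proof}

A cocycle $A$ defines a skew product $\tau_A$ on $\Omega\times\cG(s,d)$ and on products of Grassmannians. We have $a_n=S_nf_A$ with $f_A(\omega,V)=\ang(V,A(\omega)V)$. We write $\jac(A|V)$ for the factor by which $A$ expands the volume of $V$.

\begin{lemma}\label{lem:closed}
Let $B_n\to B$ in probability, let $\mu_n$ be $B_n$-invariant, and let $\mu_n\to\mu$. Then $\mu$ is $B$-invariant and $\int f_{B_n}d\mu_n\to\int f_B\,d\mu$. If the $B_n^{\pm1}$ are uniformly bounded, the means of $\log\jac$ converge as well.
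\end{lemma}
\begin{proof}
For an observable $g$, the functions $\sup_x|g\circ\tau_{B_n}-g\circ\tau_B|$ are uniformly bounded and tend to zero in probability, hence in $L^1$. The same applies to $f_{B_n}-f_B$ and to the difference of the logarithmic Jacobians.
\end{proof}

\begin{corollary}\label{cor:value}
The three numbers in \eqref{values} are equal to $\vartheta_s(A):=\max_\mu\int f_A\,d\mu$, where $\mu$ runs through $\cM(\cG(s,d))$. The function $\vartheta_s$ is upper semicontinuous for convergence in probability.
\end{corollary}
\begin{proof}
Use Lemma \ref{lem:max}, Birkhoff's theorem for an ergodic maximizing measure, and Lemma \ref{lem:closed}.
\end{proof}

\begin{lemma}\label{lem:median}
Let $a\ne0$ and $b$ be measurable. If $(\omega,x)\mapsto(T\omega,a(\omega)x+b(\omega))$ preserves a probability measure $\mu$ on $\Omega\times\R$ with marginal $\PP$, then $u\circ T=au+b$ has a measurable solution $u$.
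\end{lemma}
\begin{proof}
Let $u(\omega)$ be the midpoint of the interval of medians of $\mu_\omega$. This construction commutes with affine bijections.
\end{proof}

\section{The angular spectrum of random linear cocycles}\label{sec:spectrum}
\subsection{Types and the spectral theorem}
From now on let $\log^+\|A^{\pm1}\|$ be integrable. The theorem of Oseledets \cite[Ch.~3]{Ar} provides exponents $\lambda_1>\dots>\lambda_k$ and an invariant splitting $\cE=(E_1,\dots,E_k)$ of $\R^d$ with dimensions $d_i$. For almost every $\omega$, the unit vectors of $E_i(\omega)$ grow uniformly at rate $\lambda_i$, and the angle between each $E_i(T^n\omega)$ and the sum of the other spaces decays at most subexponentially. Put $F_i=E_i\oplus\dots\oplus E_k$ and $F_{k+1}=\{0\}$.

\begin{definition}\label{def:types}
Let $\cD=(D_1,\dots,D_r)$ be an invariant splitting. A \emph{type} is an integer vector $t$ with $0\le t_i\le\dim D_i$ and $\sum_it_i=s$. It defines the bundle
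\[
 K_t(\cD)(\omega)=\{V_1\oplus\dots\oplus V_r:\ V_i\subseteq D_i(\omega),\ \dim V_i=t_i\},
\]
the set $\cM_t(A,\cD)=\cM(K_t(\cD))$, and the compact interval
\[
 I_t(A,\cD)=\Big\{\int f_A\,d\mu:\ \mu\in\cM_t(A,\cD)\Big\}.
\]
For $\cD=\cE$ we write $K_t$, $\cM_t$ and $I_t$. The \emph{type of $V\in\cG(s,d)$ at $\omega$} is given by $t_i=\dim(V\cap F_i(\omega))-\dim(V\cap F_{i+1}(\omega))$.
\end{definition}

\begin{theorem}[Spectral theorem]\label{thm:spectral}
For almost every $\omega$ and every type $t$ the following statements hold.
\begin{enumerate}[(i)]
\item Every subspace $V$ of type $t$ satisfies $\cR(\omega,V)\subseteq I_t$.
\item Every point of $I_t$ belongs to $\cR(\omega,V)$ for some $V\in K_t(\omega)$.
\item Each endpoint of $I_t$ is the limit of $\frac1na_n(\omega,V)$ for some $V\in K_t(\omega)$. A point of $I_t$ that is not the mean of an ergodic measure in $\cM_t$ is an interior point of $\cR(\omega,V)$ for some $V\in K_t(\omega)$.
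\end{enumerate}
Consequently $\Sigma_s(\omega)$ is almost surely equal to $\Sigma_s(A):=\bigcup_tI_t$.
\end{theorem}

\begin{corollary}\label{cor:spectral}
\begin{enumerate}[(a)]
\item The spectrum $\Sigma_s(A)$ is a union of at most $\binom ds$ compact intervals. If it is disconnected for some $s$, then $A$ has at least two distinct Lyapunov exponents.
\item If $I_t$ is a point, then almost surely the angular averages converge for all $V$ of type $t$. This holds for every $t$ when the exponents are simple.
\item If the ergodic means do not fill $I_t$, then almost surely the averages diverge for some $V$ of type $t$. So when $\cM_t$ has only countably many ergodic elements, the condition in (b) is also necessary.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:general}
The proof works for any observable $f$ on $\Omega\times\cG(s,d)$ in place of $f_A$. Noninvertible $T$ are covered by passing to the natural extension, since ranges and types depend only on the future. For a diffeomorphism of a compact manifold and an ergodic measure, the theorem shows that the angular map of \cite{BH26} is constant almost everywhere.
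\end{remark}

\subsection{Occupation times of centered Birkhoff sums}
The following zero-one law is the source of the nonconvergent orbits. Recall that $h$ is a \emph{coboundary} if $h=g\circ T-g$ with a measurable function $g$.

\begin{proposition}\label{prop:occupation}
Let $h\in L^1(\PP)$ have mean zero and suppose that it is not a coboundary. Then for almost every $\omega$ and every $M>0$,
\[
 \limsup_{n\to\infty}\frac1n\#\{j<n:S_jh(\omega)<-M\}=\limsup_{n\to\infty}\frac1n\#\{j<n:S_jh(\omega)>M\}=1 .
\]
\end{proposition}
\begin{proof}
Consider $\tau_\omega x=x+h(\omega)$ on $X=[-\infty,\infty]$. If an invariant measure in $\cP(X)$ gave mass to $\Omega\times\R$, its normalized restriction would have marginal $\PP$ by ergodicity. Lemma \ref{lem:median} excludes this. Applying Lemma \ref{lem:max} to functions of compact support in $\R$, we obtain almost surely
\begin{equation}\label{zerodensity}
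 \{j:\ |S_jh(\omega)|\le M\}\ \text{ has density zero for every } M .
\end{equation}
Hence $c=\liminf_n\frac1n\#\{1\le j\le n:S_jh>1\}$ does not change if the threshold $1$ is replaced by another number. It follows that $c$ is $T$-invariant and thus constant. By \eqref{zerodensity} and the symmetry $h\mapsto-h$, it suffices to show $c=0$.

Suppose that $c>0$. Choose $N$ so large that
\[
 G=\big\{\omega:\ \#\{1\le j\le n:S_jh(\omega)>1\}\ge\tfrac34cn\ \text{ for all }n\ge N\big\}
\]
satisfies $\PP(G^c)<c/64$. Given $\omega$, call a time $j\in\Z$ \emph{good} if $T^j\omega\in G$ and \emph{bad} otherwise. Let $H$ be the set of $\omega$ for which some integer interval $J\ni0$ contains more than $c|J|/8$ bad times. For such $\omega$, a forward or a backward average of $1_{G^c}$ exceeds $c/16$. The maximal ergodic theorem therefore gives $\PP(H)\le\frac{32}c\PP(G^c)<\frac12$.

Fix $\omega\in G$ for which Birkhoff's theorem holds for $h$, $1_G$ and $1_H$. For a good time $m$, let $n\ge N$ be minimal such that $(m,m+n]$ contains at most $cn/4$ bad times. By the definition of $G$, this interval contains a good time $m'$ with
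\[
 S_{m'}h(\omega)-S_mh(\omega)>1 .
\]
If $n=N$, then $m'-m\le N$. If $n>N$, minimality shows that the interval contains more than $c(n-1)/4\ge cn/8$ bad times, so that $T^j\omega\in H$ for all $j\in(m,m']$.

Iterating the step $m\mapsto m'$ gives good times $0=m_0<m_1<\cdots$. Every $j\in(0,m_l]$ with $T^j\omega\notin H$ is covered by a step of length at most $N$. Hence $Nl\ge m_l/2$ for large $l$, and $S_{m_l}h(\omega)>l\ge m_l/(2N)$. This contradicts $\int h\,d\PP=0$.
\end{proof}

\subsection{Proof of the spectral theorem}
We write $f=f_A$ and $\lambda_t=\sum_it_i\lambda_i$. A nonzero decomposable $s$-vector $u$ represents a subspace $[u]$. If $[u]\in K_t(\omega)$, then $\|\Lambda^sA^{(n)}_\omega u\|$ grows at the exact rate $\lambda_t$, by the form of Oseledets' theorem stated above.

\medskip\noindent\emph{Step 1: Reduction to $K_t$.}
Let $V$ have type $t$. Project $V\cap F_i$ to $E_i$ along $F_{i+1}$, and let $W\in K_t(\omega)$ be the sum of the images. There are bases $v_j$ of $V$ and $w_j$ of $W$ with $w_j\in E_{i(j)}$ and $v_j-w_j\in F_{i(j)+1}$. The difference $v_1\wedge\dots\wedge v_s-w_1\wedge\dots\wedge w_s$ is a sum of products of vectors from the Oseledets spaces, and each of these products grows at a rate below $\lambda_t$. Therefore
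\begin{equation}\label{trace}
 \ang\big(A^{(n)}_\omega V,A^{(n)}_\omega W\big)\to0 .
\end{equation}
The modulus of continuity of $f(\omega,\cdot)$ at scale $1/l$ has a mean that tends to zero with $1/l$. Birkhoff's theorem for these countably many functions shows that the averages of $f$ along the orbits of $V$ and $W$ differ by $o(1)$. Now (i) follows from Lemma \ref{lem:max} for $f$ and $-f$ on $K_t$.

The type is invariant under $\tau_A$, so \eqref{trace} has a further consequence that we need later:
\begin{equation}\label{ergodictype}
 \text{every ergodic }\mu\in\cM(\cG(s,d))\text{ lies in some }\cM_t,\ \text{ and then }\int\log\jac(A|V)\,d\mu=\lambda_t .
\end{equation}

\noindent\emph{Step 2: An invariant chain.}
Let $\mu^-,\mu^+\in\cM_t$ be ergodic measures whose means are the endpoints of $I_t$. Birkhoff's theorem for them proves the first claim of (iii). Let $K'(\omega)$ be the set of tuples $(u_0,\dots,u_s)$ of unit decomposable $s$-vectors with
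\[
 [u_j]\in K_t(\omega),\qquad \dim\big([u_{j-1}]\cap[u_j]\big)\ge s-1 .
\]
This is a bundle for the normalized action of $\Lambda^sA$. Any two elements of $K_t(\omega)$ occur as $[u_0]$ and $[u_s]$, since we can exchange one basis vector at a time inside the spaces $E_i$. Lift the measure with fibers $\mu^-_\omega\times\mu^+_\omega$ to $K'$ and apply the averaging principle. This yields an element of $\cM(K')$ under which $(\omega,[u_0])$ has law $\mu^-$ and $(\omega,[u_s])$ has law $\mu^+$. As $\mu^\pm$ are extreme, the measures with these two properties form a compact face of $\cM(K')$. We may thus choose an ergodic one, $\PP'$.

We regard $(K',\PP')$ as a new invertible ergodic base, with points $\omega'$ and transformation $T'$. The numbers $c_j=\int f(\omega,[u_j])\,d\PP'$ are means of ergodic measures in $\cM_t$, and $c_0,c_s$ are the endpoints of $I_t$. It suffices to prove (ii) and (iii) for the values between $c_{j-1}$ and $c_j$, for each $j$ and for $\PP'$-almost every $\omega'$.

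\medskip\noindent\emph{Step 3: The dynamics on one link.}
Put $u=u_{j-1}$ and $w=u_j$. If $[u]=[w]$ almost surely, then $c_{j-1}=c_j$ and Birkhoff's theorem applies. Otherwise $[u]\ne[w]$ almost surely. Both subspaces split along $\cE$ and their intersection has dimension $s-1$. So their components agree in all but one of the spaces $E_i$, and $u=z\wedge y$, $w=z\wedge y'$ with $y,y'$ in that space. It follows that
\[
 V(\omega',x)=[u+e^xw]\in K_t(\omega),\qquad x\in[-\infty,\infty],
\]
is a continuous path from $[u]$ to $[w]$. Write $\Lambda^sA\,u=a\cdot u\circ T'$ and $\Lambda^sA\,w=b\cdot w\circ T'$ with $a,b>0$, and let $h=\log(b/a)\in L^1(\PP')$. Then
\[
 A(\omega)V(\omega',x)=V(T'\omega',x+h(\omega')).
\]
Since $u$ and $w$ both grow at the rate $\lambda_t$, the mean of $h$ is zero. Put $\psi(\omega',x)=f(\omega,V(\omega',x))$.

Suppose first that $h=g\circ T'-g$. Then $V(\omega',x+g(\omega'))$ is an invariant section for every $x$. By Birkhoff's theorem with values in $C([-\infty,\infty])$, the averages along these sections converge, almost surely and uniformly in $x$, to
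\[
 \Psi(x)=\int\psi(\omega',x+g(\omega'))\,d\PP'(\omega').
\]
The function $\Psi$ is continuous and runs from $c_{j-1}$ to $c_j$. So every intermediate value is a limit of averages and is the mean of an ergodic measure.

Suppose now that $h$ is not a coboundary. Let $m_M(\omega')=\sup_{x\ge M}|\psi(\omega',x)-\psi(\omega',\infty)|$. Proposition \ref{prop:occupation} and Birkhoff's theorem give, almost surely and for every integer $M$,
\[
 \liminf_{n\to\infty}\frac1n\sum_{l<n}\big|\psi(T'^l\omega',S_lh(\omega'))-\psi(T'^l\omega',\infty)\big|\le\int m_M\,d\PP' .
\]
The right side tends to zero as $M\to\infty$. Hence $c_j$ is an accumulation point of the averages along the orbit of $V(\omega',0)$. By symmetry, so is $c_{j-1}$. The range of this one subspace therefore contains the whole interval between $c_{j-1}$ and $c_j$. This proves (ii) and (iii). \qed

\section{Perturbation theory}\label{sec:perturb}
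In this section all cocycles are bounded and have bounded inverses. Convergence of compact sets is meant in the Hausdorff metric.

\subsection{Perturbations with converging Lyapunov exponents}
Call an invariant splitting a \emph{coarsening} if each of its members is a sum of Oseledets spaces. For a coarsening $\cD$, each bundle $K_{t'}$ of the Oseledets splitting lies in exactly one $K_t(\cD)$. By \eqref{ergodictype}, $I_t(A,\cD)$ is the convex hull of the corresponding intervals $I_{t'}$. So these hulls cover $\Sigma_s(A)$, and their endpoints belong to $\Sigma_s(A)$.

\begin{lemma}\label{lem:continuation}
Let $\cD_n$ and $\cD$ be coarsenings for $B_n$ and $A$, and let $B_n\to A$ and $\cD_n\to\cD$ in probability. Then all limit points of $\cM_t(B_n,\cD_n)$ lie in $\cM_t(A,\cD)$, and all limit points of $\Sigma_s(B_n)$ lie in $\bigcup_tI_t(A,\cD)$. If these intervals are points, then $\Sigma_s(B_n)\to\Sigma_s(A)$.
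\end{lemma}
\begin{proof}
The bundles $K_t(\cD_n)$ converge to $K_t(\cD)$ in probability. Thus the distance to $K_t(\cD)(\omega)$ has mean zero under any limit measure. Now use Lemma \ref{lem:closed} and the preceding observation.
\end{proof}

\begin{proposition}\label{prop:exponents}
Let $B_n\to A$ in probability, with $B_n^{\pm1}$ uniformly bounded. Assume that the Lyapunov exponents, counted with multiplicity, converge to those of $A$. Then all limit points of $\Sigma_s(B_n)$ lie in $\Sigma_s(A)$. If $\Sigma_s(A)$ is finite, then $\Sigma_s(B_n)\to\Sigma_s(A)$.
\end{proposition}
\begin{proof}
We first show that the Oseledets spaces converge; compare \cite{BP}. Let $p=d_1+\dots+d_i<d$. For large $n$ let $U_n$ and $U$ be the sums of the Oseledets spaces of $B_n$ and $A$ that belong to the $p$ largest exponents. By Lemma \ref{lem:closed}, every limit point of $\delta_{U_n}$ is $A$-invariant, and its mean of $\log\jac$ is $d_1\lambda_1+\dots+d_i\lambda_i$. By \eqref{ergodictype}, only $\delta_U$ has this property. Testing with $\ang(V,U(\omega))$ gives $U_n\to U$ in probability. The same argument applies to the complementary sums. Taking intersections, we obtain coarsenings $\cD_n\to\cE$, and Lemma \ref{lem:continuation} applies.
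\end{proof}

The hypothesis on the exponents holds for convergent sequences of constant matrices. It also holds for i.i.d.\ products whose compactly supported laws converge weakly, with supports converging in the Hausdorff metric, by the theorem of Avila, Eskin and Viana \cite{AEV}. So the angular spectrum is upper semicontinuous in these two classes.

\subsection{Uniformly small perturbations}
Let $\PP$ be nonatomic. Let $\cX$ be one of the following two Baire spaces, with the uniform metric:
\begin{itemize}
\item[($L^\infty$)] the bounded measurable cocycles with bounded inverse;
\item[($C^0$)] the continuous cocycles, when $T$ is a homeomorphism of a compact metric space $\Omega$.
\end{itemize}
An invariant splitting $(D_1,\dots,D_r)$ is \emph{dominated} if, for some $m$, almost every $\omega$ and all $i<j$,
\[
 \|A^{(m)}_\omega v\|\le\tfrac12\|A^{(m)}_\omega u\|\qquad\text{for all unit vectors }u\in D_i(\omega),\ v\in D_j(\omega).
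\]
We use the following standard facts \cite[Appendix B.1]{BDV}. Their proofs work along single orbits and need only uniform bounds.
\begin{itemize}
\item Along a two-sided orbit, a dominated splitting is determined by its dimensions, and its projections are uniformly bounded. It is a coarsening.
\item There is a \emph{finest} dominated splitting $\cD=\cD(A)$, possibly with $r=1$, which refines all others. The restriction of $A$ to any $D_i$ has no nontrivial dominated splitting.
\item Every $B$ near $A$ has a dominated splitting $\cD^B$ with the same dimensions as $\cD$, and $\cD^B\to\cD$ uniformly as $B\to A$.
\end{itemize}
Put $q_i=\dim D_i$ and $J_t(A)=I_t(A,\cD)$. Let $\cF(\omega)$ be the product of the manifolds of complete flags in $D_1(\omega),\dots,D_r(\omega)$. A point $\xi\in\cF(\omega)$ consists of subspaces $\xi_{i,p}\subseteq D_i(\omega)$ of dimension $p$. It determines a subspace of each type,
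\[
 V_t(\xi)=\xi_{1,t_1}\oplus\dots\oplus\xi_{r,t_r}.
\]

\begin{definition}
A measure $\nu\in\cM(\cF)$ is \emph{balanced} if
\[
 \int\log\jac(A|\xi_{i,p})\,d\nu=\frac p{q_i}\int\log\jac(A|D_i)\,d\PP\qquad\text{for all }i,p .
\]
The compact convex set of balanced measures is denoted by $\cB(A)$.
\end{definition}

Balanced measures exist, for any invariant splitting. Indeed, put the right singular vectors of each $A^{(n)}_\omega|D_i$ in uniformly random order, and let $\eta_n$ be the law of the flags they span. The expectation of $\log\jac(A^{(n)}_\omega|\xi_{i,p})$ is then $\frac p{q_i}\log\jac(A^{(n)}_\omega|D_i)$. So the averaging principle yields a balanced measure.

\begin{theorem}[Perturbation theorem]\label{thm:perturb}
For $A\in\cX$ the following statements hold, with limits taken in $\cX$.
\begin{enumerate}[(i)]
\item We have $\limsup_{B\to A}\vartheta_s(B)=\vartheta_s(A)$ and
\begin{equation}\label{minmax}
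 \liminf_{B\to A}\vartheta_s(B)=\min_{\nu\in\cB(A)}\ \max_t\int f_A(\omega,V_t(\xi))\,d\nu(\omega,\xi).
\end{equation}
Hence $\vartheta_s$ is continuous at $A$ if and only if, for every balanced $\nu$, one of the measures $(V_t)_*\nu$ has the maximal mean $\vartheta_s(A)$.
\item All limit points of $\Sigma_s(B)$ as $B\to A$ lie in $\bigcup_tJ_t(A)$. In the case $(L^\infty)$ every point of this union is such a limit point.
\item If all $J_t(A)$ are points, then $\Sigma_s$ is continuous at $A$. In the case $(L^\infty)$ the converse holds.
\item For $A$ in a dense $G_\delta$ subset of $\cX$, each set $\cM_t(A,\cD)$, for every $s$ and $t$, consists of one measure. For these cocycles $\cD$ is the Oseledets splitting, and $\vartheta_s$ and $\Sigma_s$ are continuous at $A$. Almost surely the limit of $\frac1na_n(\omega,V)$ exists for every subspace $V$, and it depends only on the type of $V$.
\end{enumerate}
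\end{theorem}

The main task is to turn a given balanced measure into the only invariant flag measure of a nearby cocycle. For this we must be able to move any flag to any other flag by small perturbations.

\subsection{Steering flags}
The first tool is a variant of the exchange of directions in \cite{BV}. Its proof is in Supplementary materials \ref{app:exchange}.

\begin{lemma}\label{lem:exchange}
Given $\kappa\ge1$ and $0<\eps<1$, there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $M=M_{n-1}\cdots M_0$ with invertible matrices of norm at most $\kappa$. Let $u,v$ be unit vectors with $\|Mv\|\ge e^{-\delta n}\|Mu\|$. Then there are invertible $L_j$ with $\|L_j-M_j\|\le\eps$ such that $L_{n-1}\cdots L_0u$ is a multiple of $Mv$.
\end{lemma}

For a cocycle $C$, an \emph{$\eps$-product over $(\omega,n)$} is a product $L_{n-1}\cdots L_0$ with $\|L_j-C(T^j\omega)\|\le\eps$.

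\begin{proposition}\label{prop:steer}
Let $C:\Omega\to\GL(\R^q)$ have no nontrivial dominated splitting, and let $\eps>0$ be small. For almost every $\omega$ and all sufficiently large $m$, any complete flag can be mapped to any other by a $2\eps$-product over $(\omega,m)$.
\end{proposition}
\begin{proof}
Let $q\ge2$. Let $\kappa$ bound all matrices within $2\eps$ of the values of $C$, and their inverses. Take $\delta,n_0$ from Lemma \ref{lem:exchange}, with $e^{-\delta n_0}\le\frac12$. The property in the proposition and property \eqref{meet} below are closed conditions on the matrices along an orbit segment. They pass to every longer segment. By ergodicity, each of them holds for some $m$ on a set of measure zero or one.

\medskip\noindent\emph{Step 1: Subspaces can be made to meet.}
Let $1\le p<q$. We claim that for almost every $\omega$ there is $m$ such that
\begin{equation}\label{meet}
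 \forall\,U\in\cG(p,q),\ Z\in\cG(q-p,q)\quad\exists\ \eps\text{-product }L\text{ over }(\omega,m):\quad LU\cap Z\ne\{0\}.
\end{equation}
If not, then for almost every $\omega$ and every $m$ there is a pair that violates \eqref{meet} over $(T^{-m}\omega,2m)$. Transport it by $C$ to obtain subspaces $U_j,Z_j$ for $|j|\le m$. Lemma \ref{lem:exchange} forces
\[
 \|C^{(n_0)}_{T^j\omega}v\|\le\tfrac12\|C^{(n_0)}_{T^j\omega}u\|\qquad\text{for unit vectors }u\in U_j,\ v\in Z_j,\quad -m\le j\le m-n_0 .
\]
A limit point as $m\to\infty$ is a dominated splitting along the whole orbit of $\omega$. Being unique, it is invariant and measurable in $\omega$. This contradicts the hypothesis.

\medskip\noindent\emph{Step 2: Products of small distortion.}
For a matrix $L$ with singular values $\sigma_1\ge\dots\ge\sigma_q$ put
\[
 \ell_p=\log(\sigma_1\cdots\sigma_p)-\frac pq\log|\det L|,\qquad
 g_p=\log\frac{\sigma_p}{\sigma_{p+1}}=2\ell_p-\ell_{p-1}-\ell_{p+1},
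\]
\[
 \Phi=\sum_{p=1}^{q-1}\ell_p=\sum_{p=1}^{q-1}\frac{p(q-p)}2\,g_p .
\]
Each $\ell_p$ is nonnegative and subadditive under products, and $\log(\sigma_1/\sigma_q)\le2\Phi$. Let $\Phi_n(\omega)$ be the minimum of $\Phi$ over the $\eps$-products over $(\omega,n)$. By Kingman's theorem, $\Phi_n/n$ converges in probability to a constant $\chi\ge0$. We show that $\chi=0$.

Suppose that $\chi>0$. Fix $m$ such that \eqref{meet} holds for all $p$ on a set $Y$ with $\PP(Y)>1-1/q$. For large $n$ we can then find an orbit segment with the following structure. It consists of $q$ long pieces of length $n$, separated by $q-1$ short pieces of length $m$ that start in $Y$. The minimum of $\Phi$ is $\chi n+o(n)$ on each long piece and $q\chi n+o(n)$ on the whole segment.

Let $P_1,\dots,P_q$ be minimizers on the long pieces. Each of them has a gap $g_p\ge cn$ at some index $p<q$, where $c>0$ depends only on $\chi$ and $q$. Two of them, $P_i$ and $P_j$ with $i<j$, share this index $p$. For arbitrary $\eps$-products $R_l$ on the short pieces, the product $W=P_qR_{q-1}\cdots R_1P_1$ satisfies
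\[
 \Phi(W)\ge\sum_l\Phi(P_l)-o(n).
\]
Subadditivity now forces each of $\ell_1,\dots,\ell_{q-1}$ to be additive up to $o(n)$, on $W$ and on every consecutive subproduct, uniformly in the $R_l$. The same then holds for $g_p$.

Fix the $R_l$ with $l\ne i$ and write $W=W''R_iW'$. We obtain $g_p(W'),g_p(W'')\ge cn-o(n)$. Let $U$ be spanned by the first $p$ left singular vectors of $W'$, and $Z$ by the last $q-p$ right singular vectors of $W''$. By \eqref{meet} we can choose $R_i$ with $R_iU\cap Z\ne\{0\}$. After normalization, $\Lambda^pW'$ and $\Lambda^pW''$ lie within $e^{-cn+o(n)}$ of their leading rank-one parts. The first of these has range $\Lambda^pU$, and the second vanishes on $\Lambda^p(R_iU)$. Thus
\[
 \ell_p(W)\le\ell_p(W')+\ell_p(W'')-cn+o(n),
\]
which contradicts additivity.

\medskip\noindent\emph{Step 3: Elementary moves.}
Let $N=q(q-1)/2$. Since $\chi=0$, for large $n$ and with positive probability, each of $N$ consecutive pieces of length $n$ carries an $\eps$-product with condition number at most $e^{\delta n}$. Let $M$ be the product over all $N$ pieces, and let $\xi,\xi'$ be flags. By the Bruhat decomposition there are flags $\xi=\xi^0,\dots,\xi^N=M^{-1}\xi'$ such that consecutive ones differ in at most one member.

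Transport $\xi^{l-1}$ and $\xi^l$ along the $l$-th piece, and suppose that they differ in the member of dimension $p$. In orthonormal bases adapted to their common members, the factors are block triangular. One diagonal block is of size $2\times2$ and represents the quotient of the members of dimensions $p+1$ and $p-1$. These blocks have norm at most $\kappa$, and their product has condition number at most $e^{\delta n}$. By Lemma \ref{lem:exchange} we can change them by at most $\eps$ so that the orbit of $\xi^{l-1}$ ends on the orbit of $\xi^l$. The common members are not affected. Doing this for $l=1,\dots,N$ maps $\xi$ to $\xi'$.
\end{proof}

\subsection{Realizing invariant measures}
The next lemma will remove unwanted invariant measures. Its proof is in Supplementary materials \ref{app:nonsplit}.

\begin{lemma}\label{lem:nonsplit}
Let $a,1/a\in L^\infty(\PP)$ and $\int\log|a|\,d\PP=0$. Then for a dense set of $b\in L^\infty(\PP)$, the equation $u\circ T=au+b$ has no measurable solution.
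\end{lemma}

\begin{proposition}\label{prop:realize}
Let $A\in\cX$ and $\nu\in\cM(\cF)$.
\begin{enumerate}[(a)]
\item There are measurable cocycles $B_n\to A$, converging uniformly and preserving $\cD$, with $B_n$-invariant sections $\xi^n$ of $\cF$ such that $\delta_{\xi^n}\to\nu$.
\item If $\nu$ is balanced, there are $B_n\to A$ in $\cX$ such that $\cM_t(B_n,\cD^{B_n})\to\{(V_t)_*\nu\}$ for all $s$ and $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Measurable orthonormal bases turn the restrictions $A|D_i$ into cocycles on $\R^{q_i}$. The projections of $\cD$ are bounded, so small perturbations of these cocycles give a small perturbation of $A$ that preserves $\cD$. Fix a size of perturbation and finitely many observables on $\cF$, collected in a vector $g$.

By Proposition \ref{prop:steer} there are $m$ and a set of positive measure from which the flags of all blocks can be steered in $m$ steps. As $T$ is aperiodic, this set has a subset $Y$ of positive measure whose first return time satisfies $H\ge N$, where $N\gg m$ is arbitrary. The levels $T^j\omega$, with $\omega\in Y$ and $0\le j<H(\omega)$, partition $\Omega$. Invariance of $\nu$ gives
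\[
 \int g\,d\nu=\int_Y\int S_{H(\omega)}g(\omega,\xi)\,d\nu_\omega(\xi)\,d\PP(\omega).
\]
Over a nonatomic measure, an integrably bounded measurable family of compact sets in a Euclidean space has the same integral as the family of its convex hulls \cite{Au}. Hence there is a section $\zeta$ of $\cF$ over $Y$ with
\[
 \int g\,d\nu=\int_YS_{H(\omega)}g(\omega,\zeta(\omega))\,d\PP(\omega).
\]
For $\omega\in Y$ and $m\le j\le H(\omega)$ put $\xi(T^j\omega)=A^{(j)}_\omega\zeta(\omega)$. The case $j=H(\omega)$ defines $\xi$ on $Y$. On the first $m$ levels, perturb $A$ so that $\xi(\omega)$ is steered to $A^{(m)}_\omega\zeta(\omega)$, and define $\xi$ along the way. The section $\xi$ is invariant for the perturbed cocycle. These levels have total measure at most $m/N$, so $\int g\,d\delta_\xi$ and $\int g\,d\nu$ differ by at most $2\|g\|_\infty m/N$. This proves (a).

\medskip
(b) We first construct measurable cocycles. Take $B_n,\xi^n$ from (a). In orthonormal bases adapted to $\xi^n$, the block $B_n|D_i$ is upper triangular, with entries $b_{pp'}$. Because $\nu$ is balanced, each $\int\log|b_{pp}|\,d\PP$ tends to $q_i^{-1}\int\log\jac(A|D_i)\,d\PP$ as $n\to\infty$. After multiplying the diagonal entries by constants that tend to $1$, we may assume that these integrals are equal within each block.

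The lines in $\xi^n_{i,p+1}/\xi^n_{i,p-1}$ other than $\xi^n_{i,p}/\xi^n_{i,p-1}$ form an affine line. On it, $B_n$ acts by
\[
 x\mapsto ax+b,\qquad a=\frac{b_{pp}}{b_{p+1,p+1}},\quad b=\frac{b_{p,p+1}}{b_{p+1,p+1}},\qquad \int\log|a|\,d\PP=0 .
\]
By Lemmas \ref{lem:nonsplit} and \ref{lem:median}, an arbitrarily small change of the entries $b_{p,p+1}$ ensures that none of these affine actions has an invariant probability measure with marginal $\PP$. The section $\xi^n$ remains invariant.

Now consider an ergodic $B_n$-invariant measure on the subspaces $V\subseteq D_i$ of a given dimension. The numbers $\dim(V\cap\xi^n_{i,p})$ are invariant and hence constant. If $V$ is not a member of the flag, there is $p$ such that this dimension does not increase from $p-1$ to $p$, but does increase from $p$ to $p+1$. The image of $V\cap\xi^n_{i,p+1}$ in the quotient is then a point of the affine line, and it depends equivariantly on $V$. This has been excluded. Consequently
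\begin{equation}\label{unique}
 \cM_t(B_n,\cD)=\{\delta_{V_t(\xi^n)}\}\qquad\text{for all }s,t .
\end{equation}
Since $\cD^{B_n}=\cD$ for large $n$, this proves (b) in the case $(L^\infty)$.

In the case $(C^0)$ fix a large $n$. The theorems of Lusin and Tietze give continuous cocycles $C_l$ with $\|C_l-A\|_\infty\le\|B_n-A\|_\infty$ and $\PP(C_l\ne B_n)\to0$. Let $\mu$ be a limit point of $\cM_t(C_l,\cD^{C_l})$ as $l\to\infty$. It is $B_n$-invariant by Lemma \ref{lem:closed}. By \eqref{ergodictype} and \eqref{unique}, it is a convex combination of the measures $\delta_{V_{t'}(\xi^n)}$. It is also carried by a uniformly small neighborhood of $K_t(\cD)$, because $\cD^{C_l}$ is uniformly close to $\cD$. The bundles $K_{t'}(\cD)$ keep a uniformly positive distance from each other. Hence $\mu=\delta_{V_t(\xi^n)}$. A diagonal sequence of the $C_l$ proves (b).
\end{proof}

\subsection{Proof of the perturbation theorem}
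(i) The first formula follows from Corollary \ref{cor:value} and $\vartheta_s(cA)=\vartheta_s(A)$ for scalars $c\neq0$. Let $\nu$ be balanced and take $B_n$ from Proposition \ref{prop:realize}(b). By Lemma \ref{lem:closed},
\begin{equation}\label{collapse}
 I_t(B_n,\cD^{B_n})\to\Big\{\int f_A(\omega,V_t(\xi))\,d\nu\Big\}\qquad\text{for every }t .
\end{equation}
As $\vartheta_s(B_n)$ is the largest endpoint of these intervals, we obtain ``$\le$'' in \eqref{minmax}.

For the reverse inequality let $B_n\to A$ be arbitrary. Choose a measure $\nu_n$ that is balanced for $B_n$ and the splitting $\cD^{B_n}$. Corollary \ref{cor:value} gives
\[
 \vartheta_s(B_n)\ge\max_t\int f_{B_n}(\omega,V_t(\xi))\,d\nu_n .
\]
The projections of $\cD^{B_n}$ are uniformly bounded. So all $\nu_n$ live on a fixed compact set of tuples of subspaces on which every $V_t$ is continuous. By Lemma \ref{lem:closed}, each limit point of $\nu_n$ belongs to $\cB(A)$, and the integrals converge along the subsequence. This gives ``$\ge$''.

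\medskip
(ii) The first claim is Lemma \ref{lem:continuation} with $\cD_n=\cD^{B_n}$. For the second, let $\theta=\int f_A\,d\mu$ with $\mu\in\cM_t(A,\cD)$. The map $V_t:\cF\to K_t(\cD)$ is onto and equivariant. Lifting $\mu$ and averaging gives $\nu\in\cM(\cF)$ with $(V_t)_*\nu=\mu$. Take $B_n,\xi^n$ from Proposition \ref{prop:realize}(a). The mean of $f_{B_n}$ on the invariant section $V_t(\xi^n)$ lies in $\Sigma_s(B_n)$ by Birkhoff's theorem, and it tends to $\theta$.

\medskip
(iii) The first claim is again Lemma \ref{lem:continuation}. Suppose that $\Sigma_s$ is continuous at $A$ in the case $(L^\infty)$. Then $\Sigma_s(A)$ contains every $J_t(A)$ by (ii), and it is finite by \eqref{collapse}. So the $J_t(A)$ are points.

\medskip
(iv) Fix metrics on the spaces $\cP(\cG(s,d))$, and let $w(A)$ be the largest diameter of the sets $\cM_t(A,\cD(A))$ over all $s$ and $t$. For $B$ near $A$, the splitting $\cD(B)$ refines $\cD^B$. Thus each $\cM_{t'}(B,\cD(B))$ is contained in some $\cM_t(B,\cD^B)$. Lemma \ref{lem:continuation} now shows that $w$ is upper semicontinuous, and Proposition \ref{prop:realize}(b) shows that $\liminf_{B\to A}w(B)=0$ at every $A$. The sets $\{w<1/l\}$ are therefore open and dense, and $\{w=0\}$ is a dense $G_\delta$.

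Let $w(A)=0$. If some $D_i$ contained two Oseledets spaces, the lines in $D_i$ would carry two invariant measures. Hence $\cD=\cE$, and all intervals $I_t=J_t(A)$ are points. The remaining claims follow from (iii) and Theorem \ref{thm:spectral}(i). \qed

\subsection{The motivating example revisited}
Consider \eqref{example} with $s=1$. The horizontal plane has the exponent $\lambda=(2\varrho-1)\log2$, and the vertical axis has the exponent $0$. Every invariant measure on lines is carried by the plane and the axis. For $\lambda\ne0$ this is \eqref{ergodictype}. For $\lambda=0$ it follows from Lemma \ref{lem:median}, because the sums of a simple random walk are not tight and so $\omega_0$ is not a coboundary. Theorem \ref{thm:spectral} gives the spectra stated in the introduction. For $\lambda=0$, Proposition \ref{prop:occupation} shows that every oblique line has the range $[0,\varphi]$.

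Long runs of $+1$ give products with $\sigma_1=\sigma_2$, and long runs of $-1$ give products with $\sigma_2=\sigma_3$. So there is no nontrivial dominated splitting. For $\lambda\neq0$, a balanced measure must give its lines the mean exponent $\frac23\lambda$, and so it puts the weight $\frac23$ on horizontal lines. For $\lambda=0$ every invariant measure is balanced. Formula \eqref{minmax} yields
\[
 \vartheta_1(A)=\varphi,\qquad\liminf_{B\to A}\vartheta_1(B)=\begin{cases}\frac23\varphi,&\varrho\ne\frac12,\\[1mm]0,&\varrho=\frac12.\end{cases}
\]
For $\varrho\ne\frac12$, \eqref{collapse} gives continuous $B_n\to A$ with $\Sigma_1(B_n)\to\{\frac23\varphi\}$, while $\Sigma_1(A)=\{0,\varphi\}$. So the angular spectrum is not upper semicontinuous. Fixing one $\omega$ that is typical for $A$ and all $B_n$ gives a counterexample among the bounded matrix sequences considered in \cite{BH24}.

\section*{Outlook}
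Three questions are not settled here.

\subsection*{Existence of limits}
Corollary \ref{cor:spectral} decides whether all limits of type $t$ exist, except when the ergodic means fill a nondegenerate interval. We have no criterion for that case.

\subsection*{Continuous and H\"older perturbations}
The converse statements in Theorem \ref{thm:perturb}(ii) and (iii) are proved only for measurable perturbations. For H\"older perturbations the construction does not apply. There Proposition \ref{prop:exponents} reduces upper semicontinuity of the spectrum to continuity of the Lyapunov exponents.

\subsection*{Nonintegrable cocycles}
Angles are bounded, so $\Sigma_s(\omega)$ is defined for every measurable cocycle. Proposition \ref{prop:occupation} uses the mean of $h$, and we do not know whether the spectrum has finitely many components without integrability.

\setcounter{section}{0}
\renewcommand{\thesection}{\Roman{section}}
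\section*{Supplementary materials}

\section{Exchange of directions -- Proof of Lemma \ref{lem:exchange}}\label{app:exchange}
\begin{proof}
Put $\gamma=\eps/\kappa$ and choose $\delta>0$ with $e^{2\delta}-1\le\gamma\sin\gamma$. We may compose each $M_j$ with one map that differs from the identity by at most $\gamma$, for instance a plane rotation through an angle at most $\gamma$. Let $u_j,v_j$ be the images of $u,v$ under the first $j$ factors. If $\ang(u_j,v_j)\le\gamma$ for some $0\le j\le n$, one rotation suffices.

Otherwise let $R_j$ multiply $v_j$ by $e^{2\delta}$, and let it fix $u_j$ and the orthogonal complement of $\mathrm{span}(u_j,v_j)$. Then $\|R_j-I\|\le(e^{2\delta}-1)/\sin\gamma\le\gamma$. Before applying $M_0$, rotate $u$ into the direction of $u+v\sin\gamma$, which takes an angle at most $\gamma$. Use $M_jR_j$ for $1\le j\le n-2$. After $M_{n-1}$ the direction is that of
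\[
 u_n+e^{2\delta(n-2)}\sin\gamma\cdot v_n .
\]
The ratio of the norms of the two terms is at most $e^{\delta(4-n)}/\sin\gamma$, which is below $\sin\gamma$ for $n\ge n_0$. A last rotation through an angle at most $\gamma$ completes the proof.
\end{proof}

\section{A cohomological equation -- Proof of Lemma \ref{lem:nonsplit}}\label{app:nonsplit}
\begin{proof}
The functions $b$ that admit a solution form a linear subspace of $L^\infty$. It suffices to show that this subspace is proper. Suppose that it is not. Put
\[
 a_n=\prod_{j<n}a\circ T^j,\qquad \Gamma_nb=\frac1{1+|a_n|}\sum_{j<n}\frac{a_n}{a_{j+1}}\,b\circ T^j .
\]
For a solution $u$ the sum equals $u\circ T^n-a_nu$, so that $|\Gamma_nb|\le\max(|u\circ T^n|,|u|)$. The closed sets
\[
 \{b:\ \PP(|\Gamma_nb|\le M)\ge0.9\ \text{ for all }n\},\qquad M=1,2,\dots,
\]
therefore cover $L^\infty$. By Baire's theorem one of them contains a ball. Taking differences and rescaling, we find $M'$ with
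\begin{equation}\label{ubp}
 \PP(|\Gamma_nb|\le M')\ge0.8\qquad\text{for all }n\text{ and all }\|b\|_\infty\le1 .
\end{equation}

Given $n$, take a Rokhlin tower of height much larger than $n$ that covers most of $\Omega$. For $\omega$ in its base put $b(T^j\omega)=\operatorname{sign}a_{j+1}(\omega)$ along the column, and put $b=0$ off the tower. If $n$ consecutive iterates of a point stay in one column, all terms of $\Gamma_nb$ at this point have the same sign. So, on a set of measure at least $0.9$,
\[
 |\Gamma_nb|=\frac{X_n}{1+|a_n|}\ge\frac12\min\Big(X_n,\frac{X_n}{|a_n|}\Big),\qquad X_n=\sum_{j=1}^n\Big|\frac{a_n}{a_j}\Big| .
\]
By Atkinson's theorem \cite{At}, the Birkhoff sums of an integrable function of mean zero return almost surely infinitely often to each neighborhood of $0$. Applied to $\log|a|$ for $T$ and for $T^{-1}$, it shows that
\[
 \frac{X_n}{|a_n|}=\sum_{j=1}^n\frac1{|a_j|}\to\infty,\qquad X_n\circ T^{-n}=\sum_{j=0}^{n-1}|a_j\circ T^{-j}|\to\infty
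\]
almost surely. Hence $X_n/(1+|a_n|)\to\infty$ in probability, which contradicts \eqref{ubp}.
\end{proof}

\end{document}
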